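\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\SF}{\mathcal{SF}}
\newcommand{\MC}{\mathcal{MC}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pdim}{p.dim}

\begin{document}
\title{Enveloping classes, strongly flat modules, and direct limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Envelope, Cotorsion pair, Direct limit, Tilting class, Strongly flat module.\\
\protect\indent 2020 {\it Mathematics Subject Classification.} Primary 16E30, 18G25.
Secondary 16D40, 16D50, 16L30.}

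\begin{abstract}
We prove three groups of results on minimal approximations over an arbitrary ring $R$.
(1)~Let $(\A,\B)$ be a cotorsion pair generated by a set. Then $\B$ is enveloping if and only if there is a class $\LL\subseteq\A$, closed under direct limits, such that every module embeds in a module of $\B$ with cokernel in $\LL$. This is the counterpart for envelopes of Enochs' Conjecture, and it holds in ZFC.
(2)~We deduce which $1$-tilting classes are enveloping, and over which rings FP-injective envelopes exist.
(3)~Let $R\to Q$ be a ring epimorphism with ${}_RQ$ flat. Strongly flat left modules form a covering class if and only if all flat left modules are strongly flat, if and only if $Q$ is left perfect and $R/I$ has the descending chain condition on cyclic submodules for every right ideal $I$ with $IQ=Q$. In this case $\pdim({}_RQ)\le1$. This answers questions of Facchini and Nazemian.
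\end{abstract}

\maketitle

\section{Introduction}

Covers and envelopes are usually constructed by taking direct limits. This paper is about the opposite direction: what the existence of minimal approximations says about direct limits, and hence about the ring. The model is Bass' theorem \cite{Bass}: projective covers of left modules exist exactly when direct limits of projective left modules are projective, that is, when principal right ideals satisfy the descending chain condition.

For covers, the general question is Enochs' Conjecture, which says that covering classes are closed under direct limits. It holds for the left-hand classes of tilting cotorsion pairs \cite{AST}. Bazzoni and \v Saroch \cite{BSar} proved it for cotorsion pairs generated by $\aleph_n$-presented modules, $n<\omega$, and, under an additional axiom, for all cotorsion pairs generated by a set. For arbitrary classes, Zhang \cite{Zhang} has recently given a counterexample under $V=L$.

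Much less is known for envelopes. By a theorem of Enochs and Xu \cite[Theorem~2.2.6]{Xu}, if a class $\LL$ is closed under direct limits and extensions, and every module embeds in a module of $\LL^\perp$ with cokernel in $\LL$, then $\LL^\perp$ is enveloping. This accounts for injective envelopes, for cotorsion envelopes and, over a commutative domain, for Matlis-cotorsion envelopes. The last example shows that the naive converse is false. There $\LL$ is the class of vector spaces over the field of fractions, whereas the whole left-hand class of the cotorsion pair is seldom closed under direct limits. Thus the problem is to find $\LL$. Bazzoni and Le Gros \cite{BL}, extending \cite{Baz}, did so for $1$-tilting classes over commutative rings, by means of the classification of these classes.

Our main result solves the problem for every cotorsion pair $(\A,\B)$ generated by a set, over every ring (Theorem~\ref{main}). If $\B$ is enveloping, then the cokernels of the envelopes lie in a subclass of $\A$ that is closed under direct sums and direct limits. When $\B$ is the class of injective modules, this subclass consists of the singular modules, and we keep that name in general. It is closed under extensions if the pair is generated by modules of projective dimension at most one, so in that case the theorem of Enochs and Xu has a literal converse. In projective dimension two, closure under extensions has to be given up (Example~\ref{ex}).

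As a consequence, a $1$-tilting class $T^\perp$ over any ring is enveloping if and only if there is an exact sequence $0\to R\to T_0\to T_1\to0$, with $T_0,T_1\in\Add(T)$, in which $T_1$ has a perfect decomposition (Corollary~\ref{tilting}). We also characterize the rings with FP-injective envelopes. A left coherent ring has them if and only if every finitely generated left ideal is a direct summand of a finitely generated left ideal $J$ with $R/J$ noetherian (Theorem~\ref{fp}).

The last section is devoted to the questions of Facchini and Nazemian \cite{FN} that prompted this work. Let $R\to Q$ be a ring epimorphism with ${}_RQ$ flat, and let $(\SF,\MC)$ be the cotorsion pair generated by ${}_RQ$. The modules in $\SF$ are called {\em strongly flat}, and those in $\MC$ {\em Matlis-cotorsion}. For $R$ commutative and $Q=R[S^{-1}]$, the class $\SF$ is covering if and only if $Q$ and the rings $R/sR$, $s\in S$, are perfect. This is due to Bazzoni and Salce \cite{BSal} for a domain and its field of fractions, and to Bazzoni and Positselski \cite{BP1} in general. For non-commutative rings, Facchini and Nazemian found necessary conditions and studied chain domains. They left open whether the existence of strongly flat covers forces flat modules to be strongly flat, and whether it forces $\pdim({}_RQ)\le1$. When ${}_RQ$ is $\aleph_n$-presented, this follows from \cite{BSar}. We show that both answers are always positive and, more to the point, we describe the rings in question by a chain condition (Theorem~\ref{sf}). The case $Q=0$ is Bass' theorem. For $R\subseteq Q$, the two halves of the paper meet: $\SF$ is covering if and only if $Q$ is left perfect and $(Q/R)^\perp$ is enveloping.

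Rings have an identity, and modules are left modules unless otherwise stated. The symbol $\perp$ refers to $\Ext^1_R$, and $\Add(X)$ is the class of direct summands of direct sums of copies of $X$.

\section{Envelopes and $\A$-monomorphisms}\label{prelim}

In Sections \ref{prelim} and \ref{sing}, {\em $R$ is any ring and $(\A,\B)$ is the cotorsion pair generated by a set $\mathcal S$ of modules}, so that $\B=\mathcal S^\perp$ and $\A={}^\perp\B$. We will use the following standard facts.

\smallskip
(F1) Every module $M$ is contained in a module $E\in\B$ such that $E/M$ is $\mathcal S$-filtered. Every $\A$-filtered module is in $\A$. Every module of $\A$ is a direct summand of a module $N$ having a free submodule $P$ with $N/P$ $\mathcal S$-filtered \cite[Lemma~6.2, Theorem~6.11, Corollary~6.13]{GT}.

(F2) (Hill's Lemma.) Let $\lambda$ be an infinite regular cardinal, and let $X$ be filtered by ${<}\lambda$-presented modules of $\A$. There is a family $\mathcal H$ of submodules of $X$, containing $0$ and closed under arbitrary sums, such that $X/Y\in\A$ for all $Y\in\mathcal H$ and every subset of $X$ of cardinality ${<}\lambda$ lies in a ${<}\lambda$-presented member of $\mathcal H$. If $\lambda$ is large enough, every $X\in\A$ has such a filtration \cite[Theorems~7.10 and~7.13]{GT}.

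(F3) (Wakamatsu's Lemma.) Cokernels of $\B$-envelopes are in $\A$, and kernels of $\A$-covers are in $\B$ \cite[Lemma~5.13]{GT}.
\smallskip

Thus a {\em $\B$-envelope} is an inclusion $M\subseteq E$, with $E\in\B$ and $E/M\in\A$, such that every endomorphism of $E$ that is the identity on $M$ is an automorphism. If $M\subseteq E'$ is any other inclusion with $E'\in\B$ and $E'/M\in\A$, then $E/M$ is isomorphic to a direct summand of $E'/M$.

An {\em $\A$-monomorphism} is a monomorphism with cokernel in $\A$. A composite of two $\A$-monomorphisms is an $\A$-monomorphism.

\begin{lemma}\label{mono}
Let $g\colon N\to X$ be a morphism with $X\in\A$. Then $g$ is an $\A$-monomorphism if and only if every morphism from $N$ to a module of $\B$ factors through $g$. In particular, if $hg$ is an $\A$-monomorphism for some $h$, then so is $g$.
\end{lemma}

\begin{proof}
Since $\B$ contains the injective modules, both conditions imply that $g$ is injective. Then $\Ext^1(X/g(N),B)$ is the cokernel of $\operatorname{Hom}(g,B)$ for all $B\in\B$.
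\end{proof}

\begin{lemma}\label{env}
Let $M\subseteq E$ be a $\B$-envelope and $q\colon E\to E/M$ the projection.

{\rm (a)} If $g\colon N\to E/M$ is an $\A$-monomorphism, then so is $g+qh$ for every morphism $h\colon N\to E$.

{\rm (b)} If $M\subseteq U\subseteq E$ and $E/U\in\A$, then $U\subseteq E$ is a $\B$-envelope.
\end{lemma}

\begin{proof}
(a) As $E\in\B$, we have $h=h'g$ for some $h'\colon E/M\to E$. The endomorphism $1+h'q$ of $E$ is the identity on $M$, so it is an automorphism. It induces the automorphism $1+qh'$ of $E/M$, and $g+qh=(1+qh')g$. Part (b) is clear.
\end{proof}

The next result is the theorem of Enochs and Xu without closure under extensions. The argument is theirs \cite[Section~2.2]{Xu}; we include it to show that this hypothesis is not used.

\begin{proposition}\label{EX}
Let $\LL\subseteq\A$ be closed under direct limits. If $M\subseteq E$ with $E\in\B$ and $E/M\in\LL$, then $M$ has a $\B$-envelope.
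\end{proposition}

\begin{proof}
We work in the category of modules $U\supseteq M$ with $U/M\in\LL$ and morphisms that are the identity on $M$. It has direct limits, and every object maps to $E$. So, if $E$ maps to $U$, every well-ordered direct system of copies of $U$ can be prolonged by a further copy of $U$.

There is a morphism $g\colon E\to E$ with $\ker(hg)=\ker g$ for all $h\colon E\to E$. Otherwise we could build arbitrarily long well-ordered systems $(g_{\beta\alpha})$ of copies of $E$ with $\ker g_{\beta0}$ strictly increasing. Let $U$ be the direct limit of $E\xrightarrow{g}E\xrightarrow{g}\cdots$. Every morphism $U\to E$ is injective, hence so is every morphism $U\to U$. If one of the latter were not onto, we could use it at each successor step of an arbitrarily long system of copies of $U$, and get arbitrarily long strictly increasing chains of submodules of $U$. So every morphism $U\to U$ is an automorphism. In particular, $U$ is a direct summand of $E$, and $M\subseteq U$ is a $\B$-envelope.
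\end{proof}

\section{Singular modules}\label{sing}

We say that a module $N$ is {\em singular} (with respect to $(\A,\B)$) if $N\in\A$ and there is an $\A$-monomorphism of $N$ into the cokernel of a $\B$-envelope.

The following lemma is the heart of the paper. We are given one envelope for each step of a chain, and we want a single envelope that serves for the whole chain. We put $\lambda$ copies of each of them into one module $M$, take the envelope of $M$, and only then choose, step by step, which copy to use. The modules $V_\eta$ in the proof form a tree; compare the tree modules of \cite{BSar}, which are used there in a cardinality argument.

\begin{lemma}\label{key}
Assume that $\B$ is enveloping. Let $N\in\A$, and let $(N_\alpha)_{\alpha\le\theta}$ be a continuous increasing chain of submodules of $N$ with $N_0=0$ and $N/N_\alpha\in\A$ for all $\alpha<\theta$. Suppose that for every $\alpha<\theta$ there are a $\B$-envelope $M_\alpha\subseteq E_\alpha$ and a morphism $\psi_\alpha\colon N\to E_\alpha/M_\alpha$ that is zero on $N_\alpha$ and induces an $\A$-monomorphism $N_{\alpha+1}/N_\alpha\to E_\alpha/M_\alpha$. Then:

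{\rm (a)} There is an $\A$-monomorphism of $N_\theta$ into the cokernel of a $\B$-envelope.

{\rm (b)} $N/N_\theta\in\A$.
\end{lemma}

\begin{proof}
Fix an uncountable regular cardinal $\lambda$, greater than $|R|$, $|N|$ and $\theta$, and large enough for (F2). Let $W$ be the submodule of $\prod_{(\alpha,i)\in\theta\times\lambda}E_\alpha$ consisting of the elements $w$ for which there is $i_0<\lambda$ such that $w(\alpha,i)=0$ for all $\alpha$ and all $i\ge i_0$. Set
$$M:=\{\,w\in W\mid w(\alpha,i)\in M_\alpha\text{ for all }\alpha,i\,\}.$$
Let $M\subseteq E$ be a $\B$-envelope, put $X:=E/M$, and let $\mathcal H$ be a family of submodules of $X$ as in (F2).

For $\beta\le\theta$ and a function $\eta\colon\beta\to\lambda$, let $\widehat V_\eta$ be the module of all pairs $(w,x)\in W\oplus N$ such that
$$w(\alpha,\eta(\alpha))+M_\alpha=\psi_\alpha(x)\ \text{ for all }\alpha<\beta,\qquad w(\alpha,i)\in M_\alpha\ \text{ for all other }(\alpha,i).$$
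Since $\eta$ is bounded in $\lambda$, the second projection gives an exact sequence $0\to M\to\widehat V_\eta\to N\to0$. Let $V_\eta$ be the preimage of $N_\beta$ in $\widehat V_\eta$. We have $\psi_\alpha(N_\beta)=0$ for $\alpha\ge\beta$. Hence, if $\eta'$ extends $\eta$, then $V_\eta$ is also the preimage of $N_\beta$ in $\widehat V_{\eta'}$. In particular,
\begin{equation}\label{quot}
V_\eta\subseteq V_{\eta'}\qquad\text{and}\qquad\widehat V_{\eta'}/V_\eta\cong N/N_\beta .
\end{equation}

\medskip
{\em Step 1: There are a function $\eta\colon\theta\to\lambda$, a morphism $g\colon V_\eta\to E$ that is the identity on $M$, and a continuous chain $(Y_\beta)_{\beta\le\theta}$ in $\mathcal H$ with $Y_0=0$, such that the induced morphism $\bar g\colon N_\theta\to X$ maps each $N_\beta$ into $Y_\beta$ and induces $\A$-monomorphisms}
$$\gamma_\beta\colon N_{\beta+1}/N_\beta\to X/Y_\beta\qquad(\beta<\theta).$$

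We construct the restriction $\eta|\beta$, the restriction $g_\beta$ of $g$ to $V_{\eta|\beta}$, and $Y_\beta$ by recursion, keeping $|Y_\beta|<\lambda$. We start with the inclusion $g_0\colon M\to E$ and take unions at limit ordinals. Suppose that stage $\beta<\theta$ has been reached, and write $Y_\beta=U/M$. Choose submodules $G'$ of $V_{\eta|\beta}$ and $G$ of $U$, both of cardinality ${<}\lambda$, with
$$V_{\eta|\beta}=M+G',\qquad U=M+G,\qquad g_\beta(G')\subseteq G.$$
As $\lambda$ is regular, there is $i<\lambda$ such that the coordinate map
$$\pi\colon W\oplus N\to E_\beta,\qquad \pi(w,x)=w(\beta,i),$$
is zero on $G'$ and on $G\cap M$. Set $\eta(\beta):=i$. By (\ref{quot}), and because $N/N_\beta\in\A$, the morphism $g_\beta$ extends to $\widehat V_{\eta|(\beta+1)}$. Let $g_{\beta+1}$ be the restriction of such an extension to $V_{\eta|(\beta+1)}$. This defines $\gamma_\beta$.

There is a morphism $U\to M_\beta$ that agrees with $\pi$ on $M$ and is zero on $G$. Since $E/U\cong X/Y_\beta\in\A$, it extends to $p\colon E\to E_\beta$, and $p$ induces $\bar p\colon X/Y_\beta\to E_\beta/M_\beta$. The morphism $pg_{\beta+1}-\pi\colon V_{\eta|(\beta+1)}\to E_\beta$ is zero on $M$ and on $G'$, so it induces a morphism $h\colon N_{\beta+1}/N_\beta\to E_\beta$. Reducing modulo $M_\beta$, we get
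$$\bar p\,\gamma_\beta=\bar\psi_\beta+qh,$$
where $\bar\psi_\beta$ is the $\A$-monomorphism induced by $\psi_\beta$ and $q\colon E_\beta\to E_\beta/M_\beta$ is the projection. By Lemma~\ref{env}(a), $\bar p\gamma_\beta$ is an $\A$-monomorphism. By Lemma~\ref{mono}, so is $\gamma_\beta$. We complete the step by choosing $Y_{\beta+1}\in\mathcal H$ of cardinality ${<}\lambda$ containing $Y_\beta$ and the image of $N_{\beta+1}$.

\medskip
{\em Step 2: $\bar g$ is an $\A$-monomorphism.}

Let $f\colon N_\theta\to B$ be a morphism with $B\in\B$. We construct morphisms $f_\beta\colon Y_\beta\to B$, each extending the previous ones, such that $f_\beta\bar g=f$ on $N_\beta$. At limit ordinals we take unions. Given $f_\beta$, extend it to $f'\colon X\to B$. On $N_{\beta+1}$, the morphism $f-f'\bar g$ factors through $N_{\beta+1}/N_\beta$, hence through $\gamma_\beta$. So it agrees there with $f''\bar g$ for some $f''\colon X\to B$ that is zero on $Y_\beta$. Let $f_{\beta+1}$ be the restriction of $f'+f''$ to $Y_{\beta+1}$. Finally $f_\theta$ extends to $X$, because $X/Y_\theta\in\A$. Thus $f$ factors through $\bar g$, and Lemma~\ref{mono} applies. This proves (a).

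\medskip
{\em Step 3: $N/N_\theta\in\A$.}

Since $\widehat V_\eta/M\cong N\in\A$, the inclusion $M\to E$ extends to $g'\colon\widehat V_\eta\to E$. Let $\bar g'\colon N\to X$ be the induced morphism. The difference $g'-g\colon V_\eta\to E$ is zero on $M$, so $\bar g'|_{N_\theta}-\bar g$ factors through the projection $E\to X$. By Step~2 and Lemma~\ref{env}(a), $\bar g'|_{N_\theta}$ is an $\A$-monomorphism. By Lemma~\ref{mono}, so is the inclusion $N_\theta\to N$.
\end{proof}

\begin{proposition}\label{closure}
Assume that $\B$ is enveloping.

{\rm (a)} If $N$ is singular and $N/Y\in\A$, then $N/Y$ is singular. In particular, direct summands of singular modules are singular.

{\rm (b)} Direct sums of singular modules are singular.

{\rm (c)} If $N$ is singular, the set of submodules $Y$ with $N/Y\in\A$ is closed under directed unions.

{\rm (d)} Direct limits of singular modules are singular.

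{\rm (e)} If the modules in $\mathcal S$ have projective dimension at most one, then extensions of singular modules are singular.
\end{proposition}

\begin{proof}
(a) Let $N\subseteq X$, where $X$ is the cokernel of an envelope and $X/N\in\A$. Then $X/Y\in\A$, so $X/Y$ is the cokernel of an envelope by Lemma~\ref{env}(b), and $N/Y\to X/Y$ is an $\A$-monomorphism.

(b) Let $N=\bigoplus_{\alpha<\theta}L_\alpha$ with all $L_\alpha$ singular. Apply Lemma~\ref{key}(a) with $N_\alpha=\bigoplus_{\beta<\alpha}L_\beta$, taking for $\psi_\alpha$ the projection onto $L_\alpha$ followed by an $\A$-monomorphism into the cokernel of an envelope.

(c) It suffices to treat well-ordered chains. Suppose that $(Y_\alpha)_{\alpha<\theta}$ is a counterexample of least length, so that $\theta$ is a limit ordinal. Put $N_\alpha:=\sum_{\beta<\alpha}Y_\beta$ for $\alpha\le\theta$. For $\alpha<\theta$ we have $N/N_\alpha\in\A$, so by (a) there is an $\A$-monomorphism of $N/N_\alpha$ into the cokernel of an envelope. Its restriction to $N_{\alpha+1}/N_\alpha$ is an $\A$-monomorphism, because $N/N_{\alpha+1}\in\A$. Lemma~\ref{key}(b) gives $N/N_\theta\in\A$, a contradiction.

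(d) Let $(L_i)$ be a direct system of singular modules. By (b), $N:=\bigoplus_iL_i$ is singular. The kernel of $N\to\varinjlim L_i$ is the directed union of the kernels of the split epimorphisms $\bigoplus_{i\le j}L_i\to L_j$, and these are direct summands of $N$. Now apply (c) and (a).

(e) Let $L\subseteq N$, and let $L\to X$ and $N/L\to X'$ be $\A$-monomorphisms into cokernels of envelopes, with $L,N/L\in\A$. Here $\B$ is closed under homomorphic images, so $X\in\B$ and $L\to X$ extends to $N$. We obtain a monomorphism $N\to X\oplus X'$ whose cokernel is an extension of the two given cokernels. As $X\oplus X'$ is singular, so is $N$.
\end{proof}

\begin{theorem}\label{main}
The following conditions are equivalent for a cotorsion pair $(\A,\B)$ generated by a set $\mathcal S$:

{\rm (a)} $\B$ is an enveloping class.

{\rm (b)} There is a class $\LL\subseteq\A$, closed under direct limits, such that every module embeds in a module of $\B$ with cokernel in $\LL$.

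In this case $\B=\LL^\perp$, and $\LL$ can be chosen closed under direct sums. If the modules in $\mathcal S$ have projective dimension at most one, it can be chosen closed under extensions as well.
\end{theorem}

\begin{proof}
(b)${}\Rightarrow{}$(a) is Proposition~\ref{EX}. If (a) holds, the class of singular modules contains the cokernels of all envelopes, and it has the required closure properties by Proposition~\ref{closure}. Finally, (b) shows that every module of $\LL^\perp$ is a direct summand of a module of $\B$.
\end{proof}

The bound on the projective dimension in the last sentence of the theorem is sharp.

\begin{example}\label{ex}
Let $k$ be a field. Let $R$ be the path algebra over $k$ of the quiver $1\xrightarrow{a}2\xrightarrow{b}3$ with an additional loop $t$ at the vertex $1$, modulo the relation $ba=0$. An $R$-module is a complex $Y=(Y_1\xrightarrow{a}Y_2\xrightarrow{b}Y_3)$ of vector spaces in which $Y_1$ is a $k[t]$-module. The projective modules at the three vertices are
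$$P_1=(k[t]\xrightarrow{1}k[t]\to0),\qquad P_2=(0\to k\xrightarrow{1}k),\qquad P_3=(0\to0\to k).$$
Embed $S:=P_2/P_3$ in $P_1$ by means of $k\subseteq k[t]$, and set $N:=P_1/S$. Then $\pdim S=1$, $\pdim N=2$, and
$$\Ext^1(S,Y)\cong Y_3/\im b,\qquad\Ext^1(N,Y)\cong\ker b/\im a.$$
So $\B:=\{S,N\}^\perp$ consists of the modules $Y$ for which $Y_1\to Y_2\to Y_3\to0$ is exact.

{\em The class $\B$ is enveloping.} Given $Y$, choose a complement $Z$ of $\im b$ in $Y_3$ and a complement $H$ of $\im a$ in $\ker b$. Form the pushout of the natural morphism $(P_3\otimes_kZ)\oplus(S\otimes_kH)\to Y$ along the inclusion into $(P_2\otimes_kZ)\oplus(P_1\otimes_kH)$. This embeds $Y$ in a module of $\B$, with cokernel $(S\otimes_kZ)\oplus(N\otimes_kH)$. The modules of this last form are the modules $L$ for which $L_3=0$ and $k[t]\otimes_k\ker a\to L_1$ is bijective. They form a class closed under direct limits, so Theorem~\ref{main} applies.

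{\em No class $\LL$ as in Theorem~\ref{main}{\rm (b)} is closed under extensions.} Being closed under direct limits, $\LL$ is closed under direct summands. So it contains the cokernels $S$ and $N$ of the envelopes $P_3\subseteq P_2$ and $S\subseteq P_1$. If it were closed under extensions, it would contain $P_1$, and hence the direct limit $F=(k(t)\xrightarrow{1}k(t)\to0)$ of copies of $P_1$. But a free resolution of $k(t)$ over $k[t]$ gives a non-split exact sequence $0\to P_1^{(I)}\to P_1^{(J)}\to F\to0$, and $P_1^{(I)}\in\B$. Thus $F\notin\A$.
\end{example}

\section{Tilting classes and FP-injective modules}

A {\em local summand} of a module is a direct sum of submodules all of whose finite partial sums are direct summands. A module $X$ has a {\em perfect decomposition} if every local summand of a module in $\Add(X)$ is a direct summand. In this case $X$ is a direct sum of modules with local endomorphism rings, and $\Add(X)$ is closed under direct limits \cite[Section~1]{AS}.

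\begin{theorem}\label{rigid}
Let $P$ be a module with $\Ext^1(P,P^{(I)})=0$ for every set $I$. Then $P^\perp$ is enveloping if and only if $P^\perp=X^\perp$ for some $X\in\Add(P)$ with a perfect decomposition. In this case the cokernel of every $P^\perp$-envelope has a perfect decomposition.
\end{theorem}

\begin{proof}
If $X\in\Add(P)$, every $X$-filtered module is a direct sum of copies of $X$. Hence the condition is sufficient, by (F1) and Theorem~\ref{main} with $\LL=\Add(X)$.

Conversely, assume that $P^\perp$ is enveloping. By (F1), the cokernels of the envelopes are singular modules in $\Add(P)$. Put $\kappa:=|P|+\aleph_0$. Every module in $\Add(P)$ is a direct sum of $\kappa$-generated modules \cite[Theorem~26.1]{AF}. Let $X$ be the direct sum of a set of representatives of the $\kappa$-generated singular modules in $\Add(P)$. By Proposition~\ref{closure}(a),(b), $\Add(X)$ is the class of all singular modules in $\Add(P)$. It contains the cokernels of the envelopes, so $X^\perp=P^\perp$. Let $Y$ be a local summand of $N\in\Add(X)$. Then $N/Y\in{}^\perp(P^\perp)$ by Proposition~\ref{closure}(c), and $Y\in\Add(P)\subseteq P^\perp$. Therefore $Y$ is a direct summand of $N$.
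\end{proof}

Recall that a module $T$ is {\em $1$-tilting} if $T^\perp$ is the class of modules generated by $T$. Then $T^\perp\cap{}^\perp(T^\perp)=\Add(T)$. For commutative rings, \cite{BL} gives a ring-theoretic form of the next result.

\begin{corollary}\label{tilting}
Let $T$ be a $1$-tilting module over any ring $R$. Then $T^\perp$ is enveloping if and only if there is an exact sequence $0\to R\to T_0\to T_1\to0$, with $T_0,T_1\in\Add(T)$, in which $T_1$ has a perfect decomposition.
\end{corollary}

\begin{proof}
If $T^\perp$ is enveloping, the envelope of $R$ gives such a sequence by Theorem~\ref{rigid}. Conversely, for any module $M$, the pushout of an epimorphism $R^{(I)}\to M$ along $R^{(I)}\to T_0^{(I)}$ embeds $M$ in a module of $T^\perp$ with cokernel $T_1^{(I)}$. Apply Theorem~\ref{main} with $\LL=\Add(T_1)$.
\end{proof}

Now let $(\A,\B)$ be generated by the finitely presented modules. The modules in $\A$ are called {\em FP-projective} and those in $\B$ {\em FP-injective}. It is known that FP-injective envelopes need not exist \cite[14.62]{GT}.

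\begin{theorem}\label{fp}
The following conditions are equivalent for a ring $R$:

{\rm (a)} Every module has an FP-injective envelope.

{\rm (b)} Every module embeds in an FP-injective module with a locally noetherian FP-projective cokernel.

If $R$ is left coherent, they are also equivalent to:

{\rm (c)} Every finitely generated left ideal $I$ is a direct summand of a finitely generated left ideal $J$ such that $R/J$ is noetherian.

If $R$ is a left Ore domain, {\rm (a)} holds if and only if $R$ is left noetherian.
\end{theorem}

\begin{proof}
Let $Y$ be a finitely generated submodule of a module $X\in\A$. By (F1), $X$ is a direct summand of a module $N$ filtered by finitely presented modules. By (F2), $Y$ lies in a finitely presented submodule $N'$ of $N$ with $N/N'\in\A$. Hence $N/Y\in\A$, and so $X/Y\in\A$. If $R$ is left coherent, $Y\subseteq N'$ is moreover finitely presented.

(a)${}\Rightarrow{}$(b). Let $X$ be the cokernel of an envelope. By the first paragraph and Proposition~\ref{closure}(c), $X/Y\in\A$ for {\em every} submodule $Y$. Let $Y$ be the union of a chain $Y_1\subseteq Y_2\subseteq\cdots$ inside a finitely generated submodule $Z$ of $X$, and let $E_n$ be the injective envelope of $Y/Y_n$. As $\bigoplus_nE_n$ is FP-injective, the natural morphism $Y\to\bigoplus_nE_n$ extends to $X$. The image of $Z$ lies in a finite partial sum, so $Y=Y_n$ for large $n$. Thus $X$ is locally noetherian.

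(b)${}\Rightarrow{}$(a). Let $X\in\A$ be locally noetherian and $B\in\B$. By the first paragraph, $B$ is injective relative to every cyclic submodule of $X$, hence relative to $X$ \cite[Proposition~16.13]{AF}. By Lemma~\ref{mono}, every homomorphic image of $X$ is in $\A$. So the class of locally noetherian modules in $\A$ is closed under direct sums and homomorphic images, hence under direct limits, and Theorem~\ref{main} applies.

(b)${}\Rightarrow{}$(c). Let $I\subseteq E$ be as in (b), extend the inclusion to $f\colon R\to E$, and put $J:=f^{-1}(I)$. Then $f$ retracts $J$ onto $I$, and $R/J$ embeds in $E/I$. So $R/J$ is noetherian, and it is finitely presented if $R$ is left coherent.

(c)${}\Rightarrow{}$(a). Let $\mathcal S$ be the set of noetherian modules $R/J$ with $J$ finitely generated. By (c), every $B\in\mathcal S^\perp$ satisfies $\Ext^1(R/I,B)=0$ for all finitely generated $I$. As $R$ is left coherent, $\mathcal S^\perp=\B$. Since $\mathcal S$ is closed under homomorphic images, so is the class of $\mathcal S$-filtered modules. This class is therefore closed under direct limits, and we conclude by (F1) and Theorem~\ref{main}.

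Finally, if $R$ is a left Ore domain satisfying (b) and $I\ne0$ is finitely generated, the left ideal $J$ constructed above must equal $I$. So $R/I$ is noetherian for all such $I$, and $R$ is left noetherian. Conversely, over a left noetherian ring FP-injective modules are injective.
\end{proof}

\section{Strongly flat modules}

{\em Throughout this section, $\varphi\colon R\to Q$ is an epimorphism of rings, not necessarily injective, and ${}_RQ$ is flat.} Tensor products are over $R$.

We have $Q\otimes Q\cong Q$, and $R$-morphisms between $Q$-modules are $Q$-linear \cite[Proposition~XI.1.2]{St}. By flatness, $\Ext^1_R(Q,Y)\cong\Ext^1_Q(Q,Y)=0$ for every $Q$-module $Y$. Thus Theorem~\ref{rigid} tells us when Matlis-cotorsion envelopes exist: exactly when $\MC=X^\perp$ for a projective $Q$-module $X$ with a perfect decomposition. We now turn to strongly flat covers.

A right $R$-module $T$ is {\em torsion} if $T\otimes Q=0$. Submodules and homomorphic images of torsion modules are torsion, and so are the kernel and the cokernel of $M\to M\otimes Q$ for every right module $M$. The module $R/I$ is torsion if and only if $\varphi(I)Q=Q$. We will consider the following condition.

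\smallskip
(DCC) {\em For every right ideal $I$ with $\varphi(I)Q=Q$, the module $R/I$ satisfies the descending chain condition on cyclic submodules.}
\smallskip

By a theorem of Bj\"ork \cite{Bj}, a module with the descending chain condition on cyclic submodules has it on finitely generated submodules. Under (DCC), this applies to every torsion module.

Let $H$ be an additive functor from right $R$-modules to abelian groups. The {\em content} of an element $z\in H(M)$, if it exists, is the least submodule $M'$ of $M$ such that $z$ maps to zero in $H(M/M')$. We say that $H$ {\em has contents} if every element of $H(T)$ has a content whenever $T$ is torsion. For instance, the forgetful functor has contents.

\begin{lemma}\label{content}
{\rm (a)} The property of having contents passes to subfunctors and to unions of chains of subfunctors. If $0\to H'\to H\to H''$ is exact and $H',H''$ have contents, then so does $H$.

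{\rm (b)} If $-\otimes F$ has contents for every flat module $F$, then {\rm (DCC)} holds.
\end{lemma}

\begin{proof}
(a) The first assertion is clear. Given $z\in H(T)$, let $T_1$ be the content of its image in $H''(T)$. The image of $z$ in $H(T/T_1)$ lies in $H'(T/T_1)$, so it has a content $T_2/T_1$. Then $T_2$ is the content of $z$.

(b) A descending chain of cyclic submodules of a torsion module $T$ has the form $T_n=ta_1\cdots a_nR$. Following Bass, let $F$ be the direct limit of the right multiplications $R\xrightarrow{a_1}R\xrightarrow{a_2}\cdots$, and let $z\in T\otimes F$ be the image of $t\otimes1$ from the first term. Then $z$ maps to zero in $(T/T')\otimes F$ if and only if $T'$ contains some $T_n$. Since there is a least such $T'$, the chain is stationary.
\end{proof}

Recall that $\Omega$ is {\em Mittag-Leffler} if $(\prod_iM_i)\otimes\Omega\to\prod_i(M_i\otimes\Omega)$ is injective for all families of right modules $M_i$. In a flat Mittag-Leffler module, every countable subset lies in a countably generated pure submodule, and every such submodule is projective (see \cite{RG} or \cite[Chapter~3]{GT}). The second step of the next proof is a d\'evissage in the manner of \cite{RG}.

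\begin{proposition}\label{proj}
Assume {\rm (DCC)}. Let $\Omega$ be a flat module, and suppose that there is a morphism $u\colon\Omega\to R^{(X)}$ such that $Q\otimes u$ is a split monomorphism. Then $\Omega$ is projective.
\end{proposition}

\begin{proof}
{\em Step 1: $\Omega$ is Mittag-Leffler.}

We show that every $z\in M\otimes\Omega$ has a content, for {\em every} right module $M$. Let $\mathcal C$ be the set of submodules $M'$ such that $z$ maps to zero in $(M/M')\otimes\Omega$, that is, $z\in M'\otimes\Omega$. As $\Omega$ is flat, $\mathcal C$ is closed under finite intersections. Every member of $\mathcal C$ contains a finitely generated member, and contains the coordinates of $(1\otimes u)(z)\in M^{(X)}$. Factoring out the submodule generated by these coordinates, we may assume that $(1\otimes u)(z)=0$. Since $M\otimes Q\otimes u$ is injective, $z$ maps to zero in $M\otimes Q\otimes\Omega$. By flatness, the kernel $T$ of $M\to M\otimes Q$ belongs to $\mathcal C$. Now $T$ is torsion, so there is a minimal finitely generated member of $\mathcal C$ inside $T$. It is the least member of $\mathcal C$.

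If $z\in(\prod_iM_i)\otimes\Omega$ maps to zero in every $M_i\otimes\Omega$, its content lies in the kernel of every projection. So the content is zero, and $z=0$.

\medskip
{\em Step 2: $\Omega$ is projective.}

Let $v\colon Q^{(X)}\to Q\otimes\Omega$ be a left inverse of $Q\otimes u$. Call a pair $(\Omega',X')$ {\em closed} if $\Omega'$ is a pure submodule of $\Omega$, $X'\subseteq X$, $u(\Omega')\subseteq R^{(X')}$ and $v(Q^{(X')})\subseteq Q\otimes\Omega'$. The union of a chain of closed pairs is closed. Given $x\in\Omega$, Step~1 allows us to choose countably generated pure submodules $\Omega_0\subseteq\Omega_1\subseteq\cdots$ and countable sets $X_0\subseteq X_1\subseteq\cdots$ with
$$x\in\Omega_0,\qquad u(\Omega_n)\subseteq R^{(X_n)},\qquad v(Q^{(X_n)})\subseteq Q\otimes\Omega_{n+1}.$$
Their unions form a closed pair whose first component is projective and contains $x$.

For any closed pair, the induced morphism $\Omega/\Omega'\to R^{(X\setminus X')}$ again satisfies the hypotheses of the proposition, and closed pairs for it lift to closed pairs for $u$. By transfinite recursion, we obtain a filtration of $\Omega$ with projective factors.
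\end{proof}

\begin{theorem}\label{dcc}
The following conditions are equivalent:

{\rm (a)} {\rm (DCC)} holds.

{\rm (b)} Every flat module $F$ such that $Q\otimes F$ is a projective $Q$-module is strongly flat.

If $\varphi$ is injective and $K:=Q/R$, they are also equivalent to each of:

{\rm (c)} ${}_RK$ has a perfect decomposition.

{\rm (d)} $({}_RK)^\perp$ is an enveloping class.

Moreover, {\rm (a)} implies $\pdim({}_RQ)\le1$.
\end{theorem}

\begin{proof}
Let $F$ be flat. The canonical morphism $F\to Q\otimes F$ and an epimorphism from a free $R$-module $P$ onto $Q\otimes F$ give an exact sequence
\begin{equation}\label{seq}
0\to\Omega\to F\oplus P\to Q\otimes F\to0 .
\end{equation}
As $Q\otimes F$ is flat over $R$, the sequence is pure and $\Omega$ is flat. The morphism $F\to Q\otimes F$ becomes an isomorphism under $Q\otimes-$, hence so does the projection $\Omega\to P$.

(a)${}\Rightarrow{}$(b). By Proposition~\ref{proj}, $\Omega$ is projective. Projective $Q$-modules are strongly flat, so (\ref{seq}) shows that $F\oplus P$ is strongly flat. Proposition~\ref{proj} also applies to the kernel of an epimorphism $R^{(X)}\to Q$, because $Q\otimes Q\cong Q$. Thus $\pdim({}_RQ)\le1$.

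(b)${}\Rightarrow{}$(a). For any flat $F$, the module $\Omega$ in (\ref{seq}) is strongly flat by (b). By (F1), it is a direct summand of a module filtered by the flat modules $R$ and $Q$. On torsion modules, $-\otimes R$ is the forgetful functor and $-\otimes Q$ is zero. So $-\otimes\Omega$ has contents by Lemma~\ref{content}(a). Since $T\otimes\Omega\cong T\otimes(F\oplus P)$ naturally in the torsion module $T$, the functor $-\otimes F$ has contents too. Apply Lemma~\ref{content}(b).

(a)${}\Rightarrow{}$(c) and (d). Let $\mathcal Z$ be the class of modules $Z$ of flat dimension at most one with $Q\otimes Z=\Tor_1(Q,Z)=0$. It contains $\Add(K)$ and is closed under direct limits. Let $Z\in\mathcal Z$ and $Y\in\Add(K)$, and write $Z=P/\Omega$ with $P$ free. Then $\Omega$ is flat and $Q\otimes\Omega\to Q\otimes P$ is bijective, so $\Omega$ is projective. Hence every morphism $\Omega\to Y$ lifts along an epimorphism $Q^{(I)}\to Y$, and the lifting extends to $P$. Thus $\Ext^1(Z,Y)=0$. If $Y$ is a local summand of $N\in\Add(K)$, then $N/Y\in\mathcal Z$, being a direct limit of direct summands of $N$. So $Y$ is a direct summand. This proves (c), and (d) follows from Theorem~\ref{rigid}.

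(c) or (d)${}\Rightarrow{}$(a). Let $F$ be flat. Then $K\otimes F$ is a direct limit of finite powers of $K$. If (c) holds, it is in $\Add(K)$. Suppose that (d) holds. Every morphism $R\to Q$ extends uniquely to $Q$, and $\Ext^1(Q,Q)=0$. So $R\subseteq Q$ is a $K^\perp$-envelope, $K$ is singular, and $K\otimes F$ is singular by Proposition~\ref{closure}. In both cases $K\otimes F\in{}^\perp(K^\perp)$, so $K\otimes F$ is a direct summand of a module filtered by $R$ and $K$. These two modules have flat dimension at most one. On torsion modules, $\Tor_1(-,R)$ is zero and $\Tor_1(-,K)$ is the forgetful functor. By Lemma~\ref{content}(a), $\Tor_1(-,K\otimes F)$ has contents. The exact sequence $0\to F\to Q\otimes F\to K\otimes F\to0$ shows that this functor is isomorphic to $-\otimes F$ on torsion modules. Apply Lemma~\ref{content}(b).
\end{proof}

The proof of the next proposition adapts the local splitting argument of \cite{BPS} and \cite{BSar}. We split off tensors with torsion modules instead of elements, and this makes the size of ${}_RQ$ irrelevant. Notice that, by (F1), $Q\otimes S$ is a projective $Q$-module for every strongly flat module $S$.

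\begin{proposition}\label{cover}
A flat module that has a strongly flat cover is strongly flat.
\end{proposition}

\begin{proof}
Let $0\to C\to S\xrightarrow{f}F\to0$ be a strongly flat cover of a flat module $F$. Then $C$ is flat and pure in $S$, and $C\in\MC$ by (F3). For every $h\colon S\to C$, the endomorphism $1-h$ of $S$ is an automorphism.

Let $T$ be torsion and $z\in T\otimes C\subseteq T\otimes S$. By (F1), $S$ is a direct summand of a module $N$ having a free submodule $P$ with $N/P$ $\{Q\}$-filtered. Let $\pi\colon N\to S$ be the projection. As $T\otimes(N/P)=0$, the element $z$ is the image of some $z'\in T\otimes P_0$, where $P_0$ is a finitely generated free direct summand of $P$. Now $1\otimes f\pi$ annihilates $z'$, and $F$ is a direct limit of finitely generated free modules. So $f\pi|_{P_0}=ba$, where $a\colon P_0\to P_1$, $b\colon P_1\to F$, $P_1$ is free and $(1\otimes a)(z')=0$. Write $b=fb'$. The morphism $\pi-b'a\colon P_0\to C$ extends to $N$, because $N/P_0$ is strongly flat. The restriction $h\colon S\to C$ of this extension satisfies $(1\otimes h)(z)=z$. Since $1-h$ is an automorphism, $z=0$.

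Thus $T\otimes C=0$ for all torsion $T$. Taking for $T$ the kernel and the cokernel of $\varphi$, we see that $C\to Q\otimes C$ is bijective. The module $Q\otimes C$ is a pure submodule of the projective $Q$-module $Q\otimes S$, so each of its elements is fixed by a morphism $Q\otimes S\to Q\otimes C$ \cite[Theorem~4.23]{Lam}. Hence every $c\in C$ is fixed by some $h\colon S\to C$, which forces $c=0$.
\end{proof}

\begin{theorem}\label{sf}
The following conditions are equivalent:

{\rm (a)} $\SF$ is a covering class.

{\rm (b)} Every flat left $R$-module is strongly flat, that is, $\SF$ is closed under direct limits.

{\rm (c)} $Q$ is left perfect and {\rm (DCC)} holds.

If $\varphi$ is injective, they are also equivalent to:

{\rm (d)} $Q$ is left perfect and $(Q/R)^\perp$ is an enveloping class.

Under these conditions every flat left $R$-module, in particular ${}_RQ$, has projective dimension at most one.
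\end{theorem}

\begin{proof}
(a)${}\Rightarrow{}$(b) is Proposition~\ref{cover}, and (b)${}\Rightarrow{}$(a) holds because precovering classes closed under direct limits are covering \cite[Theorem~5.31]{GT}. Assume (b). A flat $Q$-module $F$ is flat over $R$, hence strongly flat, so $F\cong Q\otimes F$ is projective over $Q$. Thus $Q$ is left perfect. The remaining equivalences now follow from Theorem~\ref{dcc}. The last assertion follows from $\pdim({}_RQ)\le1$ and (F1).
\end{proof}

\begin{corollary}\label{ore}
Let $R$ be a right Ore domain that is not a division ring, and let $Q$ be its classical right ring of quotients.

{\rm (a)} $\SF$ is covering if and only if $R/sR$ has the descending chain condition on cyclic submodules for every $s\ne0$.

{\rm (b)} If $R$ is right noetherian, $\SF$ is covering if and only if $R/sR$ has finite length for every $s\ne0$, that is, $R$ has right Krull dimension one.

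{\rm (c)} If $R$ is a right chain domain, $\SF$ is covering if and only if $J(R)=pR$ for an element $p$ with $\bigcap_np^nR=0$.
\end{corollary}

\begin{proof}
As $Q$ is a division ring, (a) is a special case of Theorem~\ref{sf}, and (b) follows by Bj\"ork's theorem. For (c), suppose that $\SF$ is covering, and let $s$ be a non-zero element of $J(R)$. By (a), $R/sR$ has a simple submodule $aR/sR$. Write $s=ap$. Then $R/pR\cong aR/sR$, so $J(R)=pR$. The right ideals $p^nR$ decrease strictly, so their intersection is zero by (a). Conversely, if $p$ is as stated, every non-zero element of $R$ is of the form $p^nu$ with $u$ invertible, and $R/p^nR$ has length $n$.
\end{proof}

The rings in (c) are the right noetherian right chain domains of type $\omega$. Their right ideals are two-sided. Our last example shows that their left ideals need not be.

\begin{example}
Let $k$ be a field with an endomorphism $\sigma$ that is not onto, and let $R$ be the ring of power series $\sum_{n\ge0}x^na_n$, $a_n\in k$, with $ax=x\sigma(a)$. It is a right chain domain with $J(R)=xR$ and $\bigcap_nx^nR=0$. By Corollary~\ref{ore}(c), every left $R$-module has a strongly flat cover. However $Rx\cap Rxa=0$ for $a\in k\setminus\sigma(k)$, so $R$ is not left Ore and $Rx\ne xR$. Therefore, for right chain domains, the conclusion $aR=Ra$ in the last theorem of the preprint \cite{FN} has to be weakened to $Ra\subseteq aR$. By the same corollary, the rings in the last example of \cite{FN} do have strongly flat covers, contrary to what is announced in the introduction there.
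\end{example}

\end{document}
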